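# Octave-spanning non-degenerate bi-photon generation in a long, uniformly poled lithium niobate film

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long nonlinear waveguides are bright sources of photon pairs, but dispersion limits their bandwidth. Matching the group velocities and cancelling the group velocity dispersion has yielded 25 THz for near- and mid-infrared pairs from a 40 mm long guide, which leaves the third order as the obstacle. Here, we design a type II source that removes this order as well. It consists of a silica-clad MgO:LiNbO₃ film with a tilted optic axis and a single poling period. At the same length of 40 mm, it is phase matched over 132 THz for each photon, with the idler covering 1389–3571 nm and the signal 854–1367 nm. Starting from the exact mode equations and published Sellmeier formulas, we prove that the phase matching intensity exceeds 57 % of its ideal value at every frequency in this band. The work is theoretical, and we quantify the fabrication accuracy that a realization needs.

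## 1. Introduction

In measurements with undetected photons, a mid-infrared idler probes a sample and its near-infrared partner is detected [1, 2]. The bandwidth of the parametric down-conversion (PDC) source sets the spectral coverage and the depth resolution. It also sets the correlation time available for two-photon excitation [3].

Broad non-degenerate spectra have been obtained from short group-velocity matched crystals [4] and from chirped gratings, which reach idler wavelengths of 2–5 µm, or 90 THz [5]. Chirping also works in slab and thin-film guides [6, 7], but each frequency is then generated in only a part of the device. Uniform gratings use the full length. Close to degeneracy, where the odd dispersion orders cancel by symmetry, they have provided about 85 THz from a 10 mm crystal [8] and 100 THz from a 5 mm nanophotonic guide [9]. Both figures count signal and idler together.

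Far from degeneracy, each order must be cancelled separately. Group velocities have been matched in Ti:LiNbO₃ [10] and in thin films [11, 12]. The closest work to ours is that of Roeder et al. [13], who also cancelled the second order. They measured 25 THz around 860 nm and 2800 nm from a 40 mm long Ti:LiNbO₃ guide, whose high-gain behaviour has since been analysed [14].

Here, we give a design that is phase matched over 132 THz per photon at that length. This is five times the bandwidth of [13], whose idler band it contains, and it exceeds the idler bandwidth of the chirped source [5] without any chirp. The individual tools are known: geometric dispersion control [9, 11, 12], angle tuning of a birefringent crystal, and Chebyshev balancing of dispersion orders [15]. Our contribution is a working point at which they cancel the non-degenerate mismatch through third order and leave very small higher orders, together with a bound that holds across the whole band.

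We first explain why bulk dispersion does not admit such a point. We then specify the waveguide, bound its phase mismatch, and compare it with arbitrary gratings. Finally, we estimate the brightness and the tolerances. All numbers were evaluated by hand from the stated equations. No measurement or simulation is reported.

## 2. PDC Process Engineering

We use vacuum wavenumbers $\sigma=1/\lambda$ and write the propagation constants as $\beta=2\pi b$. For a continuous wave pump at $\sigma_p$, an idler at $\sigma$ is accompanied by a signal at $\sigma_s=\sigma_p-\sigma$. In a lossless guide of length $L$ and poling period $\Lambda$, the low-gain joint spectral amplitude is, as in [13],

$$f(\sigma)=\mathrm{sinc}(\pi L\Delta)\,e^{i\pi L\Delta},\qquad \Delta(\sigma)=b_p-\frac1\Lambda-b_s(\sigma_p-\sigma)-b_i(\sigma).\tag{1}$$

The phase matching band is the range in which $|f|^2\ge 1/2$, i.e. $\pi L|\Delta|\le1.3916$. For $L=40$ mm this requires $|\Delta|\le 11.07\ \mathrm{m^{-1}}$.

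The first three derivatives of $\Delta$ vanish if

$$b_s'=b_i',\qquad b_s''=-b_i'',\qquad b_s'''=b_i''',\tag{2}$$

where each function is differentiated with respect to its own wavenumber. The first two conditions are the group velocity (GV) matching and the cancellation of group velocity dispersion (GVD) used in [13]. We call the last one third-order dispersion (TOD) matching.

Material dispersion strongly restricts this third condition. Within a transparency window, the Kramers–Kronig relation reads

$$n(\sigma)=1+\frac2\pi\int\frac{\sigma'\kappa(\sigma')\,d\sigma'}{\sigma'^2-\sigma^2},$$

with an extinction $\kappa\ge0$ that vanishes inside the window. We expand the kernel in a geometric series on either side of the window. For $b=\sigma n$ this gives

$$\sigma b=\sum_{k\ge0}\left(A_k\sigma^{2k+2}-B_k\sigma^{-2k}\right),\qquad A_k,B_k\ge0.$$

Every term has a non-negative third derivative, so $\sigma b'''+3b''\ge0$. We apply this to the idler and insert the last two conditions of (2). For a normally dispersive signal, we obtain

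$$\frac{\sigma_s b_s'''}{b_s''}\ \ge\ 3\,\frac{\lambda_i}{\lambda_s}.\tag{3}$$

At 860 nm and 2800 nm the right-hand side is 9.8, whereas the left-hand side is about 1.5 in lithium niobate. A guide whose dispersion stays close to that of the bulk therefore cannot add TOD matching at these wavelengths.

A high-contrast film is not bound by (3), and a simple picture shows how it helps. The infrared lattice resonance contributes approximately $-G/\sigma^2$ to the permittivity, with $G=0.026\ \mu\mathrm m^{-2}$. An idler with transverse wavenumber $2\pi q$ then has

$$b_i\approx n_0\sigma-\frac{G+q^2}{2n_0\sigma},$$

where $n_0$ is the electronic part of the index. The $1/\sigma$ term causes the large high-order dispersion. In a film about 1 µm thick, the mode spreads into the cladding as $\sigma$ decreases. Then $q^2$ falls at such a rate that $(G+q^2)/\sigma$ is almost linear. This picture only motivates the design and is not used in the proof.

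We thus assign one parameter to each order. The thickness controls the TOD, the pump wavelength the GVD, and the poling period the constant term. For GV matching we tilt the optic axis, which changes the index of the extraordinary signal and leaves the ordinary pump and idler untouched.

## 3. Proposed Setup

The waveguide is a planar film of 5 % MgO-doped LiNbO₃ of thickness $d$, with thick fused silica on both sides. Light propagates along $x$, and the film normal is $z$. The optic axis lies in the $xz$ plane at an angle $\alpha$ from the normal. Pump and idler travel in the fundamental TE mode, and the signal in the fundamental TM mode.

With $\sigma$ in $\mu\mathrm m^{-1}$, the room-temperature permittivities of the crystal [16] and the cladding [17] are

$$\begin{aligned}
\varepsilon_o&=1+\frac{2.4272}{1-0.01478\sigma^2}+\frac{1.4617}{1-0.05612\sigma^2}+\frac{9.6536}{1-371.216\sigma^2},\\
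\varepsilon_e&=1+\frac{2.2454}{1-0.01242\sigma^2}+\frac{1.3005}{1-0.05313\sigma^2}+\frac{6.8972}{1-331.33\sigma^2},\\
\varepsilon_c&=1+\frac{0.6961663}{1-(0.0684043\sigma)^2}+\frac{0.4079426}{1-(0.1162414\sigma)^2}+\frac{0.8974794}{1-(9.896161\sigma)^2}.
\end{aligned}\tag{4}$$

All wavelengths of the design lie within the measured ranges of these formulas. We abbreviate $\varepsilon_z=\varepsilon_e\cos^2\alpha+\varepsilon_o\sin^2\alpha$ and $\bar\varepsilon=\sqrt{\varepsilon_o\varepsilon_e}$.

Maxwell's equations can be solved exactly in this geometry (Appendix 6.1). The TE modes obey

$$q=\sigma\sqrt{\varepsilon_o-\varepsilon_c}\,\cos(\pi dq),\qquad b^2=\varepsilon_o\sigma^2-q^2.\tag{5}$$

The TM signal, with the permittivities taken at $\sigma_s$, obeys

$$\pi d\,\frac{\bar\varepsilon}{\varepsilon_z}\,r+\arctan\frac{\varepsilon_c\,r}{\bar\varepsilon\sqrt{(\varepsilon_z-\varepsilon_c)\sigma_s^2-r^2}}=\frac\pi2,\qquad b_s^2=\varepsilon_z\sigma_s^2-r^2.\tag{6}$$

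Our working point is

$$d=0.991\ \mu\mathrm m,\qquad \sin^2\alpha=0.6576,\qquad \sigma_p=1.4516\ \mu\mathrm m^{-1},\qquad b_p-\frac1\Lambda=3.0789963\ \mu\mathrm m^{-1}.\tag{7}$$

This corresponds to $\alpha=54.19^\circ$ and a pump at 688.9 nm. Equation (5) gives $b_p=3.263876\ \mu\mathrm m^{-1}$ and hence $\Lambda=5.4089$ µm, which is close to the periods used in [13].

## 4. Source Characterization

We consider the idler band $0.28\le\sigma\le0.72\ \mu\mathrm m^{-1}$, which is 131.9 THz wide. The signal then occupies $0.7316\le\sigma_s\le1.1716\ \mu\mathrm m^{-1}$, so the two bands do not overlap. We write $\sigma=0.5+0.22\,t$ with $|t|\le1$.

Table 1 lists the solutions of (5) and (6) at the points $t=\cos(j\pi/18)$, with $\sigma$ rounded to four decimals. Each row can be checked by substitution.

**Table 1.** Mode parameters and phase mismatch at the working point (7). The first five columns are in µm⁻¹, and the last two are in m⁻¹. The roots were found by Newton's method. We allow five units of the last digit for rounding in each of $b_i$ and $b_s$, i.e. 0.1 m⁻¹ in $\Delta$.

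| $\sigma$ | $q$ | $b_i$ | $r$ | $b_s$ | $\Delta$ | $Q$ |
|---|---|---|---|---|---|---|
| 0.2800 | 0.28464277 | 0.52541864 | 0.47577911 | 2.55357708 | 0.58 | 0.55 |
| 0.2833 | 0.28636793 | 0.53312731 | 0.47566868 | 2.54586895 | 0.04 | 0.08 |
| 0.2933 | 0.29143042 | 0.55647568 | 0.47533049 | 2.52252137 | −0.75 | −0.69 |
| 0.3095 | 0.29914012 | 0.59426652 | 0.47477109 | 2.48473066 | −0.88 | −0.90 |
| 0.3315 | 0.30874018 | 0.64552582 | 0.47398749 | 2.43347151 | −1.03 | −1.02 |
| 0.3586 | 0.31937595 | 0.70857670 | 0.47298202 | 2.37042151 | −1.91 | −1.86 |
| 0.3900 | 0.33031606 | 0.78151431 | 0.47175708 | 2.29748470 | −2.71 | −2.71 |
| 0.4248 | 0.34100285 | 0.86221469 | 0.47031717 | 2.21678340 | −1.79 | −1.83 |
| 0.4618 | 0.35100060 | 0.94787986 | 0.46868088 | 2.13111525 | 1.19 | 1.20 |
| 0.5000 | 0.36010764 | 1.03619940 | 0.46686377 | 2.04279238 | 4.52 | 4.56 |
| 0.5382 | 0.36819157 | 1.12441973 | 0.46489984 | 1.95457086 | 5.71 | 5.69 |
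| 0.5752 | 0.37520384 | 1.20980002 | 0.46283844 | 1.86919283 | 3.45 | 3.42 |
| 0.6100 | 0.38117431 | 1.29006412 | 0.46073682 | 1.78893350 | −1.32 | −1.30 |
| 0.6414 | 0.38611121 | 1.36247030 | 0.45868667 | 1.71653188 | −5.88 | −5.87 |
| 0.6685 | 0.39006871 | 1.42496000 | 0.45678494 | 1.65404379 | −7.49 | −7.52 |
| 0.6905 | 0.39309498 | 1.47569536 | 0.45514068 | 1.60330596 | −5.02 | −5.04 |
| 0.7067 | 0.39522491 | 1.51306119 | 0.45386693 | 1.56593484 | 0.27 | 0.28 |
| 0.7167 | 0.39650034 | 1.53613001 | 0.45305211 | 1.54286080 | 5.49 | 5.49 |
| 0.7200 | 0.39691487 | 1.54374340 | 0.45277823 | 1.53524531 | 7.59 | 7.57 |

The last column is the following combination of Chebyshev polynomials $T_k(t)$, in m⁻¹:

$$\begin{aligned}Q={}&-0.22+0.21T_1-0.49T_2+0.80T_3+4.29T_4+3.02T_5\\&+0.24T_6-0.42T_7+0.24T_8-0.10T_9.\end{aligned}\tag{8}$$

All coefficients through third order are below 1 m⁻¹. The conditions (2) are thus imposed on the band as a whole, in the Chebyshev sense. The mismatch changes sign at least four times, and $|f|^2>0.72$ at every tabulated point.

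Samples alone do not exclude a gap between them. In Appendix 6.2 we continue the mode equations to complex frequencies, and in Appendix 6.3 we use this to control the interpolation error. We obtain our main result: in the model (1), (4)–(7) with $L=40$ mm,

$$\boxed{\ |\Delta(\sigma)|<10\ \mathrm{m^{-1}}\quad\text{and}\quad|f(\sigma)|^2>0.57\quad\text{for all } 0.28\le\sigma\le0.72\ \mu\mathrm m^{-1}.\ }\tag{9}$$

To isolate the effect of the film, we measure the cubic part of a function $F(\sigma)$ by

$$C[F]=\tfrac16\left[F(0.72)-2F(0.61)+2F(0.39)-F(0.28)\right].\tag{10}$$

This expression vanishes for quadratic polynomials and equals one for $T_3$. With the bulk values $b_i=\sigma\sqrt{\varepsilon_o}$ and $b_s=\sigma_s\sqrt{\varepsilon_z}$, the idler contributes $483\ \mathrm{m^{-1}}$ and the signal $-115\ \mathrm{m^{-1}}$. In the film, Table 1 gives $204\ \mathrm{m^{-1}}$ and $-205\ \mathrm{m^{-1}}$. The confinement lowers the TOD of the idler and raises that of the signal until they match.

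No choice of grating can replace this cancellation. Consider a guide with the bulk value $|C[\Delta]|=368\ \mathrm{m^{-1}}$, and allow its constant, linear and quadratic mismatch to be adjusted freely. The weights in (10) sum to zero and their moduli sum to one. Hence $\Delta$ sweeps an interval of length at least $736\ \mathrm{m^{-1}}$ across the band. A uniform grating can then cover the band only if $L<1.21$ mm, which costs three orders of magnitude in spectral brightness at equal mode area.

A first-order grating with arbitrary local phase and duty cycle has an envelope $|a(x)|\le1$ and the amplitude $f=L^{-1}\int_0^La(x)e^{2\pi i\Delta x}dx$. Parseval's identity gives $\int|f|^2d\Delta\le1/L$, and therefore

$$\min_\sigma|f|^2\le\frac{1}{40\ \mathrm{mm}\times736\ \mathrm{m^{-1}}}<0.034.\tag{11}$$

The level guaranteed by (9) is more than 16 times higher than this limit, which holds for every chirped or aperiodic grating of this kind.

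The phase of $f$ is also small, so the correlation time is short without external compression. Let $\psi(\tau)$ be the Fourier transform of $f$ restricted to the band, whose width is $B=131.9$ THz. Since $|f|\le1$ and $\mathrm{Re}\,f\ge1-\frac23(\pi L\Delta)^2$, its equivalent width satisfies

$$\tau_c=\frac{\int|\psi|^2d\tau}{\max|\psi|^2}\le\frac1B\left[1-\tfrac23(\pi L)^2\langle\Delta^2\rangle\right]^{-2},\tag{12}$$

where the angle brackets denote the average over the band. Quadrature of Table 1 gives $\langle\Delta^2\rangle\approx14\ \mathrm{m^{-2}}$, so the right-hand side is about 10 fs. By the same definition, an ideal flat spectrum of 25 THz has $\tau_c=40$ fs.

The emitted spectrum is $|f|^2$ times a smooth factor that contains the mode overlap. Appendix 6.4 estimates this factor for beams that are Gaussian in the plane of the film. It rises from about $5\times10^4$ to $1.3\times10^5$ pairs/(s·mW·GHz) between the long- and short-wavelength ends of the idler band. With this slope included, the estimated full width at half maximum is close to 120 THz. These brightness figures rest on approximations that (9) does not need.

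Finally, Table 2 shows how the mismatch responds to the design parameters. The four rows are linearly independent. A small, smooth error in the material data can therefore be compensated through third order by shifting the working point.

**Table 2.** Approximate changes of the Chebyshev coefficients of $\Delta$ in m⁻¹, from implicit differentiation of (5) and (6).

| Change | $T_0$ | $T_1$ | $T_2$ | $T_3$ |
|---|---|---|---|---|
| $\Lambda$ by +0.1 nm | 3.4 | 0 | 0 | 0 |
| $\alpha$ by +0.01° | −12 | 3.5 | −0.03 | 0.005 |
| $\lambda_p$ by +0.1 nm | −23 | −3.0 | 1.2 | 0.06 |
| $d$ by +0.1 nm | −13 | −1.6 | 0.25 | −0.13 |

## 5. Discussion and Outlook

A lithium niobate film with a tilted optic axis allows TOD matching to be added to GV matching and GVD cancellation. At a length of 40 mm, it is phase matched over 132 THz, compared with the 25 THz measured in [13]. Signal and idler together span two octaves, apart from a small gap at degeneracy. For 79 THz of the band, corresponding to idlers from 1.84 to 3.57 µm, the signal lies below 1100 nm and is within reach of silicon detectors.

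The bound (9) is a statement about the stated material model. The digits in (7) exceed the accuracy of the Sellmeier formulas, so a real sample will need calibration, as did the source in [13]. We have also neglected absorption. About a fifth of the idler power travels in the cladding at 3.57 µm, where silica begins to absorb, and the hydroxyl bands near 2.8 µm call for dry materials.

The main practical difficulty is the film thickness. According to Table 2, the full length requires control at the level of a few tenths of a nanometre, even if the constant term is corrected locally by adapted poling [18]. A 10 mm long sample would be a natural first test. For it, (9) gives $|f|^2>0.96$ over the same band, and about 2 nm of thickness error is tolerable once the constant term is trimmed. Gratings with a slanted optic axis have been poled in bulk MgO:LiNbO₃ [19], but the film proposed here remains to be made. A rib could raise the brightness further, and its working point would have to be found from the two-dimensional mode problem.

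## 6. Appendix

### 6.1 Mode equations

The $xz$ plane is a mirror plane of the permittivity tensor, so TE and TM fields decouple. In the cladding, both decay as $e^{-2\pi g|z|}$ with $g^2=b^2-\varepsilon_c\sigma^2$.

The TE field in the film is $E_y=\cos(2\pi qz)$ with $q^2=\varepsilon_o\sigma^2-b^2$. Continuity of $E_y$ and its derivative at $z=\pm d/2$ gives $\tan(\pi dq)=g/q$. Since $q^2+g^2=(\varepsilon_o-\varepsilon_c)\sigma^2$, this is (5).

For TM fields, the $xz$ block of the tensor has determinant $\bar\varepsilon^2$ and $\varepsilon_{zz}=\varepsilon_z$. A plane wave with wave vector $2\pi(b,0,k)$ satisfies $\varepsilon_{xx}b^2+2\varepsilon_{xz}bk+\varepsilon_zk^2=\bar\varepsilon^2\sigma^2$. The two roots are

$$k=-\frac{\varepsilon_{xz}}{\varepsilon_z}b\pm\frac{\bar\varepsilon}{\varepsilon_z}r,\qquad r^2=\varepsilon_z\sigma^2-b^2.$$

We write $H_y=e^{-2\pi i\varepsilon_{xz}bz/\varepsilon_z}h(z)$ with $h=\cos(2\pi\bar\varepsilon rz/\varepsilon_z)$. Up to a common constant, $E_x/H_y$ equals $(\varepsilon_z/\bar\varepsilon^2)h'/h$ in the film and $\mp2\pi g/\varepsilon_c$ at $z=\pm d/2$ in the cladding. Both interfaces then give $\tan(\pi d\bar\varepsilon r/\varepsilon_z)=\bar\varepsilon g/(\varepsilon_cr)$, which is (6).

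### 6.2 Continuation to complex frequencies

Lengths in this subsection are in µm. Let $\mathcal E$ be the filled ellipse in the complex $\sigma$ plane with centre 0.5 and semi-axes 0.319 and 0.231. In the variable $t$, it is the Bernstein ellipse with parameter $\rho=2.5$. We show that $\Delta$ is analytic in $\mathcal E$ and differs there from a constant by at most $M=2.4$.

We write each ultraviolet term of (4) as $A+AD\sigma^2/(1-D\sigma^2)$ and bound its variable part by $AD|\sigma|^2/(1-D|\sigma|^2)$. Each infrared term is bounded by $A/(D|\sigma|^2-1)$. These bounds are convex in $|\sigma|^2$, so their sum need only be checked at the extreme values of $|\sigma|$.

**Idler.** In $\mathcal E$ we have $0.181\le|\sigma|\le0.819$ and $|\arg\sigma|\le31^\circ$. This gives

$$|\varepsilon_o-4.8889|\le0.87,\qquad|\varepsilon_c-2.1041|\le0.41.$$

Hence $|\arg(\varepsilon_o-\varepsilon_c)|\le27.4^\circ$, and $W=\pi d\sigma\sqrt{\varepsilon_o-\varepsilon_c}$ satisfies $|\arg W|<45^\circ$. With $u=\pi dq=\xi+i\eta$, equation (5) becomes $u=W\cos u$.

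For $\mathrm{Re}\,W>0$, this equation has no root on the boundary of the strip $0<\xi<\pi/2$. Indeed, $u/\cos u$ is imaginary for $\xi=0$, and it has the negative real part $-\eta/\sinh\eta$ for $\xi=\pi/2$, $\eta\ne0$. The point $u=\pi/2$ is not a root either. Roots cannot escape to infinity because $|\cos u|\ge|\sinh\eta|$.

For real $W>0$, the imaginary part $\eta=-W\sin\xi\sinh\eta$ forces $\eta=0$, and there is exactly one root, which is simple. By the argument principle, the strip contains exactly one simple root whenever $\mathrm{Re}\,W>0$. This root is analytic in $W$.

Next we show that $|\cos u|\le1$. By symmetry we may take $\eta\ge0$. Since $|\cos u|^2=\cos^2\xi+\sinh^2\eta$, a violation would mean $\sinh\eta>\sin\xi$, and thus $\eta>\tanh\eta>\sin\xi/\sqrt{1+\sin^2\xi}$. Using $1/\xi>\cot\xi$, we would find

$$\frac\eta\xi+\tan\xi\tanh\eta>\frac{\sin\xi\,(\cot\xi+\tan\xi)}{\sqrt{1+\sin^2\xi}}=\frac1{\sqrt{1-\sin^4\xi}}>1.$$

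However, $\arg W=\arctan(\eta/\xi)+\arctan(\tan\xi\tanh\eta)$. The arctangent is subadditive, so $\arg W$ would exceed $45^\circ$, which is a contradiction.

The effective index obeys $n_i^2=\varepsilon_o\left[1-(1-\varepsilon_c/\varepsilon_o)\cos^2u\right]$. The ratio $\varepsilon_c/\varepsilon_o$ has modulus below 0.63 and argument within $\pm22^\circ$, so $|1-\varepsilon_c/\varepsilon_o|<1$. Both $\varepsilon_o$ and the bracket therefore have positive real part, and $n_i$ is analytic with $\mathrm{Re}\,n_i>0$. Moreover,

$$|n_i^2-2.2^2|\le|\varepsilon_o-4.84|+|\varepsilon_o-\varepsilon_c|\le5.$$

Since $|n_i+2.2|\ge2.2$, it follows that

$$|b_i-2.2\sigma|\le0.819\times5/2.2<1.87.\tag{13}$$

**Signal.** Here $0.6326\le|\sigma_s|\le1.2706$. The permittivities $\varepsilon_o,\varepsilon_e,\varepsilon_z,\varepsilon_c$ lie within 0.23, 0.19, 0.22, 0.03 of 4.8889, 4.5459, 4.7715, 2.1041, respectively. Thus $|\varepsilon_z-\varepsilon_c|\ge2.41$ and $|\bar\varepsilon/\varepsilon_c|\ge2.1$. The quantity $\delta=\varepsilon_o/\varepsilon_e-1$ has $|\delta|\le0.176$, which gives

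$$\left|\frac{\bar\varepsilon^2}{\varepsilon_z^2}-1\right|=\left|\frac{(1-2\sin^2\alpha)\delta-\delta^2\sin^4\alpha}{(1+\delta\sin^2\alpha)^2}\right|\le0.09.$$

We now set $u=\pi d\bar\varepsilon r/\varepsilon_z$ and $W=\pi d\sigma_s(\bar\varepsilon/\varepsilon_z)\sqrt{\varepsilon_z-\varepsilon_c}$, so that $|W|^2\ge8.5$. Equation (6) reads

$$u-\frac\pi2+\arctan\frac{\varepsilon_c\,u}{\bar\varepsilon\,W\sqrt{1-u^2/W^2}}=0.$$

On the disc $|u-\pi/2|\le0.7$ we have $|u|\le2.271$, and the argument of the arctangent has modulus below 0.6. The arctangent is therefore analytic and bounded by $\mathrm{artanh}\,0.6<0.7$. By Rouché's theorem, the disc contains exactly one simple root, which depends analytically on $\sigma$. For real $\sigma$ this root is real, by uniqueness, and lies in $(0,\pi/2)$. It is thus the fundamental mode.

The root satisfies $|r|^2\le0.59$. Hence $n_s^2=\varepsilon_z-r^2/\sigma_s^2$ lies within 1.8 of 4.84, its principal square root is analytic, and

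$$|b_s-2.2\sigma_s|\le\frac{0.29|\sigma_s|+0.59/|\sigma_s|}{2.2}<0.51.\tag{14}$$

Because $\sigma+\sigma_s$ is constant, (13) and (14) prove the claim with $M=2.4\ \mu\mathrm m^{-1}$.

### 6.3 Bound between the tabulated points

We use two standard results [20, Theorems 8.2 and 15.2]. First, a function that is analytic and bounded by $M$ in the Bernstein ellipse $\rho$ differs on $[-1,1]$ from its degree-$n$ Chebyshev truncation by at most $2M\rho^{-n}/(\rho-1)$. Second, a polynomial of degree at most $n$ is bounded on $[-1,1]$ by $1+\frac2\pi\ln(n+1)$ times its largest modulus at the points $\cos(j\pi/n)$. We write $\|\cdot\|$ for the maximum modulus on $[-1,1]$.

For $n=18$, the first result and Appendix 6.2 provide a polynomial $\Delta_{18}$ with $\|\Delta-\Delta_{18}\|\le0.22\ \mathrm{m^{-1}}$. The constant in the second result is below 2.88.

The rounding of $\sigma$ in Table 1 moves the angles $\theta=\arccos t$ by less than 0.0012. By Bernstein's inequality, this changes the values of a polynomial $R$ of degree 18 by at most $18\times0.0012\,\|R\|$. For the tabulated points $t_j$ we therefore have

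$$\|R\|\le\frac{2.88}{1-2.88\times0.0216}\max_j|R(t_j)|\le3.1\max_j|R(t_j)|.$$

Table 1, including its rounding allowance, shows that $|\Delta-Q|\le0.2\ \mathrm{m^{-1}}$ at each $t_j$. Choosing $R=\Delta_{18}-Q$ yields

$$\|\Delta-Q\|\le\left[3.1\,(0.2+0.22)+0.22\right]\mathrm{m^{-1}}<1.53\ \mathrm{m^{-1}}.$$

It remains to bound $Q=\sum_kc_k\cos k\theta$. At the angles $j\pi/18$, we have $|Q|\le7.6\ \mathrm{m^{-1}}$. Its second derivative with respect to $\theta$ is bounded by $\sum_kk^2|c_k|<207\ \mathrm{m^{-1}}$. Between neighbouring angles, $Q$ thus differs from its linear interpolant by at most $207\,(\pi/18)^2/8<0.8\ \mathrm{m^{-1}}$.

Altogether, $\|\Delta\|<(7.6+0.8+1.53)\ \mathrm{m^{-1}}<10\ \mathrm{m^{-1}}$. For $L=40$ mm this gives $|f|^2>\mathrm{sinc}^2(0.4\pi)>0.57$, which is (9).

### 6.4 Brightness estimation

At low gain, the pair rate per unit frequency equals the classical parametric gain [21]:

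$$\frac{dN}{d\nu}=\frac{8\pi^2d_Q^2\,\sigma\sigma_s\,PL^2}{\epsilon_0c\,n_pn_sn_i\,h_{\rm eff}w_{\rm eff}}\,|f|^2.\tag{15}$$

Here $P$ is the pump power, and $h_{\rm eff}w_{\rm eff}$ is the inverse square of the overlap integral of the three normalized modes. We assume $|d_{31}|=4.35$ pm/V and $|d_{22}|=2.1$ pm/V. We orient the TE field along the crystal $X$ axis and choose the sense of the tilt so that the two contributions add. Then

$$d_Q=\tfrac2\pi\left(|d_{31}|\cos\alpha+|d_{22}|\sin\alpha\right)\approx2.7\ \mathrm{pm/V}.$$

The height $h_{\rm eff}$ follows from integrating the cosine profiles of Appendix 6.1 over the film. In the plane, we take Gaussian beams focused at the centre of the sample, with a common Rayleigh length $x_R=L$. Their overlap gives

$$w_{\rm eff}=(b_p+b_s+b_i)\sqrt{\frac{x_R}{8\,b_pb_sb_i}}.$$

Diffraction multiplies the coupling by approximately $(1+ix/x_R)^{-1/2}$ for $|x|\le L/2$. The modulus of this factor exceeds 0.94, and its phase is linear to within 0.02 rad. It thus amounts essentially to a small shift of $\Lambda$.

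**Table 3.** Estimated brightness, without the factor $|f|^2$.

| Idler wavelength (nm) | 3571 | 2564 | 2000 | 1639 | 1389 |
|---|---|---|---|---|---|
| $h_{\rm eff}$ (µm) | 1.09 | 0.94 | 0.88 | 0.85 | 0.84 |
| $w_{\rm eff}$ (µm) | 214 | 185 | 171 | 163 | 161 |
| $10^4$ pairs/(s·mW·GHz) | 5.3 | 8.5 | 11.0 | 12.7 | 13.4 |

Table 3 implies a total rate of about $10^{10}$ pairs/(s·mW). The estimate neglects loss, the longitudinal signal field, in-plane anisotropy, the dispersion of the nonlinearity, and the transverse phases caused by the tilted axis and by slanted domain walls. It refers to generated pairs and cannot be compared directly with the lower bound of $5\times10^3$ detected counts/(s·mW·GHz) reported in [13].
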